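\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{notation}[lem]{Notation}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\col}{col}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mf}{\mathbb F}

\begin{document}
\title[$m$-graphical representation of permutation groups]{The $m$-graphical representation of arbitrary permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{$m$-graphical representation} of a permutation group $G$ on $\Omega$ is a regular graph on $m$ copies of $\Omega$ whose automorphism group is exactly $G$. For regular permutation groups these are the $m$-GRRs of Du, Feng and Spiga. In this paper we allow any permutation group. Being $2$-closed is necessary, and we prove that, for groups of degree $n$, it is sufficient once $m$ exceeds a constant multiple of $\sqrt{\log\log n}$. The main step shows that every $2$-closed group of degree $n$ is the automorphism group of a complete digraph whose arcs have $O(\log^3n)$ colors. For groups of odd order four colors suffice, and for nilpotent groups a bounded number suffices. We also prove that every solvable $2$-closed group of degree $n$ is the automorphism group of a regular graph with $O(n)$ vertices.
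\end{abstract}

\maketitle

\section{Introduction}

All sets, groups and graphs in this paper are finite, and logarithms are to the base $2$. For a set $\Omega$, we write $\Omega^{[2]}$ for the set of ordered pairs of distinct elements of $\Omega$. An \emph{arc-coloring} of $\Omega$ is a function $c$ on $\Omega^{[2]}$, and $\Aut(c)$ is the group of permutations of $\Omega$ preserving each color class. Digraphs are the arc-colorings with at most two colors, and graphs are those that are also \emph{symmetric}, that is, $c(x,y)=c(y,x)$.

Following Wielandt~\cite{Wielandt}, a group $G\le\Sym(\Omega)$ is \emph{$2$-closed} if it contains every permutation preserving each $G$-orbit on $\Omega^{[2]}$. Equivalently, $G=\Aut(c)$ for some arc-coloring $c$. In this case we let $\col(G)$ be the least possible number of colors of $c$.

An \emph{$m$-graphical representation} ($m$-GR, for short) of $G\le\Sym(\Omega)$ is a regular graph with vertex set $\Omega\times\mz_m$ whose automorphism group is $G$, acting on the first coordinate. When $G$ is regular on $\Omega$, this is an $m$-graphical regular representation ($m$-GRR) in the sense of~\cite{DFS}.

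Frucht~\cite{Frucht} proved that every abstract group is the automorphism group of a graph, and Babai~\cite{Babai74} showed that $2|G|$ vertices are enough, with three exceptions. The problem becomes much harder when the action is prescribed; this is the concrete version of K\"onig's problem. For regular actions it was solved by Babai~\cite{Babai80} for digraphs, and the solution for graphs was completed by Godsil~\cite{Godsil}. Du, Feng and Spiga~\cite{DFS} treated semiregular actions, and their classification shows that every group has an $m$-GRR for every $m\ge10$. For asymptotic results on these actions see~\cite{GSX,MS,XZ}, and for infinite groups see~\cite{Suth1}.

Far less is known about actions with non-trivial stabilizers. The classes of groups that can be defined with a given number of colors were introduced by Kisielewicz~\cite{Kis}, and the basic question about them is whether a bounded number of colors always suffices; see~\cite{GK09,GK22,Suth2} for related work. Five colors may be needed: the group $\mf_4^2\rtimes\mf_4^*$ of degree $16$ is $2$-closed, and $\Gamma\mathrm L_2(4)$ permutes its five orbits on pairs as $\Sym(5)$. The obvious upper bound for $\col(G)$ is the number of orbits on pairs, which can be $n-1$ for a transitive group of degree $n$. We know of no earlier general bound that is sublinear in $n$. Our results are the following.

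\begin{theorem}\label{theo=main}
There is an absolute constant $C$ with the following property. Let $G$ be a permutation group of degree $n$ and let $m\ge C\sqrt{\log\log(n+3)}$. Then $G$ has an $m$-$\mathrm{GR}$ if and only if $G$ is $2$-closed.
\end{theorem}

\begin{theorem}\label{theo=col}
There is an absolute constant $C$ such that $\col(G)\le C\log^3n$ for every $2$-closed group $G$ of degree $n\ge2$. If $G$ is the automorphism group of a symmetric arc-coloring, then it is the automorphism group of a symmetric arc-coloring with at most $C\log^3n$ colors.
\end{theorem}

\begin{theorem}\label{theo=odd}
Let $G$ be a $2$-closed permutation group.
\begin{enumerate}
\item If $G$ has odd order, then $\col(G)\le4$.
\item If $G$ is nilpotent, then $\col(G)\le60$.
\end{enumerate}
In both cases $G$ has an $m$-$\mathrm{GR}$ for every $m\ge m_1$, where $m_1$ is an absolute constant.
\end{theorem}

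\begin{theorem}\label{theo=solv}
There is an absolute constant $C$ such that every solvable $2$-closed group $G\le\Sym(\Omega)$ is the automorphism group of a regular graph with at most $C|\Omega|$ vertices, whose vertex set contains $\Omega$ as a $G$-set.
\end{theorem}

None of these theorems restricts the stabilizers or the number of orbits. The first bound in Theorem~\ref{theo=odd} is within one of the truth, because the regular group $\mz_3^2$ is not the automorphism group of a digraph~\cite{Babai80}. Theorem~\ref{theo=solv} is optimal up to the value of $C$. We have not been able to decide whether $\col(G)$ is bounded over all $2$-closed groups, so we do not claim that Theorems~\ref{theo=main} and~\ref{theo=col} are sharp.

The proofs rest on a relative form of the distinguishing number: given groups $U\le L$ acting on a set, we look for a coloring whose stabilizer in $L$ contains $U$ and has the same orbits as $U$. The case $U=1$ is classical. Lemma~\ref{lem=small} starts from the counting argument of Cameron, Neumann and Saxl~\cite{CNS}. Coloring along a chain of block systems, as in Lemma~\ref{lem=tree}, is used for $U=1$ in~\cite{Dolfi,DHM,Seress}. Proposition~\ref{prop=odd} is a relative version, with four colors in place of two, of a theorem of Gluck~\cite{Gluck}.

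Section~\ref{sec2} contains the general tools. The bounds in Theorem~\ref{theo=odd} are proved in Section~\ref{sec3}, and Theorem~\ref{theo=col} is proved in Section~\ref{sec4}, using the classification of the finite simple groups. In Section~\ref{sec5} we convert arc-colorings into regular graphs, which completes Theorems~\ref{theo=main} and~\ref{theo=odd}. Theorem~\ref{theo=solv} is proved in Section~\ref{sec6}.

\section{Notation and Preliminaries}\label{sec2}

\subsection{Notation}\label{notation}

Let a group $L$ act on a set $X$. We write $L^X$ for the induced permutation group and $L_Y$ for the setwise stabilizer of $Y\subseteq X$. The group acts on functions on $X$ by $f^g(x):=f(x^{g^{-1}})$, and $L_f$ is the stabilizer of $f$. All constants implied by the $O$-notation are absolute.

\begin{defi}{\rm
Let $U\le L$. A coloring $c$ of $X$ \emph{resolves $U$ in $L$} if $U\le L_c$ and $L_c$ preserves every $U$-orbit on $X$. We let $\kappa(L,U,X)$ be the least number of colors of such a coloring. Clearly $\kappa(L,U,X)$ is at most the number of $U$-orbits on $X$.}
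\end{defi}

Given $G\le\Sym(\Omega)$, fix a maximal chain $\mathcal P_0,\ldots,\mathcal P_s$ of $G$-invariant partitions of $\Omega$, each properly refining the previous one, where $\mathcal P_0$ consists of the orbits and $\mathcal P_s$ of the singletons. The parts of these partitions are the \emph{blocks}. The \emph{depth} of a block is the number of blocks properly containing it. For a block $B$ with $|B|>1$, we let $B^\downarrow$ be the set of maximal blocks properly contained in $B$. By the maximality of the chain, each step splits exactly one $G$-orbit of blocks, and $G_B$ is primitive on $B^\downarrow$. We call the groups $G_B^{B^\downarrow}$ the \emph{primitive constituents} of $G$.

\subsection{Preliminaries}

\begin{lem}\label{lem=small}
We have $\kappa(L,U,X)\le2+4\log|L^X|$.
\end{lem}
\begin{proof}
We may assume that $L$ is faithful. For $h\in L$, let $d(h)$ be the number of $U$-orbits $O$ with $O^h\ne O$. Join two distinct $U$-orbits $O$ and $O'$ whenever $O^h$ meets $O'$. The resulting graph has at least $d(h)$ non-isolated vertices, and a coloring of the $U$-orbits preserved by $h$ is constant on its components. So $h$ preserves a uniformly random $2$-coloring of the $U$-orbits with probability at most $2^{-d(h)/2}$. Hence there is a $U$-invariant $2$-coloring $c_0$ such that every element $h$ of $H:=L_{c_0}$ has $d(h)\le2\log|L|$.

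Let $Z$ be the set of $U$-orbits that are not $H$-invariant. Each member of $Z$ is moved by at least half of the elements of $H$, so averaging gives $|Z|\le4\log|L|$. Refine $c_0$ by giving each member of $Z$ a color of its own. The stabilizer of the new coloring lies in $H$ and fixes each member of $Z$, so it fixes every $U$-orbit.
\end{proof}

The next lemma combines local colorings. Its bound does not depend on the length of the chain.

\begin{lem}\label{lem=tree}
Let $\mathcal Q_0,\ldots,\mathcal Q_t$ be $L$-invariant partitions of $X$, each refining the previous one, such that $L$ fixes every part of $\mathcal Q_0$ and $\mathcal Q_t$ consists of singletons. For $i<t$ and $Q\in\mathcal Q_i$, let $F_i(Q)$ be the set of parts of $\mathcal Q_{i+1}$ contained in $Q$. If $\kappa(L_Q,U_Q,F_i(Q))\le k$ for all $i$ and $Q$, then $\kappa(L,U,X)\le k+1$.
\end{lem}
\begin{proof}
We define $U$-invariant maps $\lambda_i:\mathcal Q_i\to\mz_{k+1}$, beginning with $\lambda_0:=0$. Suppose that $\lambda_i$ is defined. For one part $Q$ in each $U$-orbit on $\mathcal Q_i$, choose a coloring $c_Q$ of $F_i(Q)$ resolving $U_Q$ in $L_Q$, with image $\{0,\ldots,j-1\}$ for some $j\le k$. Put $\lambda_{i+1}:=\lambda_i(Q)+c_Q$ on $F_i(Q)$, and extend by $U$-invariance.

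For every $Q\in\mathcal Q_i$, the values of $\lambda_{i+1}$ on $F_i(Q)$ form a proper interval of $\mz_{k+1}$ with first element $\lambda_i(Q)$. Thus an element of $L$ preserving $\lambda_{i+1}$ also preserves $\lambda_i$, and $H:=L_{\lambda_t}$ preserves every $\lambda_i$.

We show by induction on $i$ that $H$ preserves the $U$-orbits on $\mathcal Q_i$. This holds for $i=0$. Let $h\in H$ and $Q\in\mathcal Q_i$, and choose $u\in U$ with $Q^h=Q^u$. Then $hu^{-1}\in L_Q$ preserves $\lambda_{i+1}$, so it preserves the $U_Q$-orbits on $F_i(Q)$. Hence $h$ maps each member of $F_i(Q)$ into its own $U$-orbit.
\end{proof}

\begin{lem}\label{lem=frame}
Let $G\le\Sym(\Omega)$ with $|\Omega|\ge3$. There is a symmetric $G$-invariant arc-coloring $c_*$ such that $\Aut(c_*)$ fixes every $G$-orbit on $\Omega$ and preserves every $\mathcal P_i$. It uses at most four colors inside orbits and at most four further colors between orbits.
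\end{lem}
\begin{proof}
Number the orbits $\Omega_1,\Omega_2,\ldots$. The color of $(x,y)$ records $a(x,y):=|\{x,y\}\cap\Omega_1|$ and whether $x$ and $y$ lie in the same orbit. If they do, it also records the parity of the depth of the smallest block containing both. If they do not, it records whether their orbits are consecutive.

For distinct $x,y,z$, we have $x\in\Omega_1$ if and only if $a(x,y)+a(x,z)-a(y,z)=2$. So $\Aut(c_*)$ fixes $\Omega_1$. It permutes the orbits and preserves consecutiveness, so it fixes each orbit. Let $B$ be a block of depth $d$ with $|B|>1$. The members of $B^\downarrow$ are the connected components of the graph on $B$ formed by the pairs whose recorded parity is that of $d+1$. By induction on $d$, the group $\Aut(c_*)$ permutes the blocks of each depth in each orbit.
\end{proof}

Let $A$ be an affine space over $\mf_p$, with $p$ prime, and let $\mf$ be a field of characteristic different from $p$. A \emph{parallel class} $\pi$ is a partition of $A$ into $p$ parallel hyperplanes. We let $V_\pi$ be the space of functions $A\to\mf$ that are constant on each member of $\pi$ and have sum zero. We also view these as functions on $\pi$.

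\begin{lem}\label{lem=fourier}
The space of functions $A\to\mf$ is the direct sum of the constant functions and the spaces $V_\pi$.
\end{lem}
\begin{proof}
We may assume that $\mf$ is algebraically closed. After choosing an origin, the characters of the additive group $A$ form a basis of the space of functions. The $p-1$ characters whose kernel belongs to $\pi$ form a basis of $V_\pi$.
\end{proof}

\section{Groups of odd order and nilpotent groups}\label{sec3}

In this section we prove the two bounds in Theorem~\ref{theo=odd}.

\begin{prop}\label{prop=odd}
If $L^X$ has odd order, then $\kappa(L,U,X)\le4$ for every $U\le L$.
\end{prop}
\begin{proof}
We may assume that $L$ is faithful. We use $\mf_2^2$ as the set of colors and argue by induction on $|X|$, the case $|X|\le1$ being trivial. If $L$ is intransitive, we color each of its orbits separately.

Suppose that $L$ is transitive and has a non-trivial system of imprimitivity $\mathcal B$. By induction, some coloring $\bar c$ of $\mathcal B$ resolves $U$ in $L$. For one $B$ in each $U$-orbit on $\mathcal B$, take a coloring $c_B$ of $B$ resolving $U_B$ in $L_B$. As $|B|$ is odd, we may add a constant to $c_B$ so that $\sum_{x\in B}c_B(x)=\bar c(B)$. Extend these colorings by $U$-invariance to a coloring $c$ of $X$. Then $L_c$ preserves $\bar c$, and the last paragraph of the proof of Lemma~\ref{lem=tree} shows that $c$ resolves $U$ in $L$.

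Suppose finally that $L$ is primitive. As $L$ is solvable~\cite{FT}, the set $X$ is an affine space over $\mf_p$ for an odd prime $p$, and $L$ consists of affine maps. We use Lemma~\ref{lem=fourier} with $\mf=\mf_2$. Call a parallel class $\pi$ \emph{active} if its stabilizer $U_\pi$ is intransitive on $\pi$, and let $\Lambda$ be the set of active classes.

Let $\pi\in\Lambda$. We may identify $\pi$ with $\mf_p$ so that $L_\pi$ acts through $\AGL_1(p)$ and $U_\pi$ acts as the multiplications by a subgroup $E\le\mf_p^*$ of odd order. The sets $\{0\}$, $E$ and $\mf_p^*\setminus E$ all have odd size. Write $\mf_2^2=\{0,v_1,v_2,v_3\}$, and consider the four functions $\pi\to\mf_2^2$ whose values on these three sets are
\begin{equation}\label{eq=four}
(v_1,v_1,0),\qquad(v_2,v_2,0),\qquad(v_3,v_3,0),\qquad(v_1,v_2,v_3).
\end{equation}
They are $U_\pi$-invariant, both coordinates of each lie in $V_\pi$, and they have four different images.

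\smallskip
\noindent\textsc{Claim:} If $J$ has odd order, $E\le J\le\AGL_1(p)$, and $J$ preserves one of the functions~\eqref{eq=four}, then $J=E$.
\smallskip

The group $J$ preserves the proper subset $\{0\}\cup E$, so it contains no non-trivial translation and therefore fixes a point. If $E\ne1$, this point is $0$, so $J$ consists of multiplications preserving $E$, and $J=E$. If $E=1$, then $J$ has odd order and preserves $\{0,1\}$, so it fixes two points and is trivial.~$_\blacksquare$

\smallskip
We have $U\le L_\Lambda$ and $|\Lambda|<|X|$. By induction, some coloring $\tau:\Lambda\to\{1,2,3,4\}$ resolves $U$ in $L_\Lambda$. For one $\pi$ in each $U$-orbit on $\Lambda$, let $c_\pi$ be the function in position $\tau(\pi)$ in~\eqref{eq=four}, and put $c_{\pi^u}:=c_\pi^u$ for $u\in U$. Put $c_\pi:=0$ for $\pi\notin\Lambda$. Then $c:=\sum_\pi c_\pi$ is a $U$-invariant coloring of $X$.

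Let $h\in L_c$. By Lemma~\ref{lem=fourier}, $c_\pi^h=c_{\pi^h}$ for every $\pi$. Hence $h$ preserves $\Lambda$ and $\tau$. So, for each $\pi\in\Lambda$, there is $u\in U$ with $\pi^h=\pi^u$. By the Claim, the stabilizer of $\pi$ in $L_c$ induces the same group on $\pi$ as $U_\pi$ does. We may therefore choose $u$ so that $h$ and $u$ induce the same bijection $\pi\to\pi^h$.

Now let $f:X\to\mf_2$ be $U$-invariant, with components $f_\pi\in V_\pi$. If $\pi\notin\Lambda$, then $f_\pi$ is constant and has sum zero, so $f_\pi=0$. If $\pi\in\Lambda$ and $u$ is as above, then $f_\pi^h=f_\pi^u=f_{\pi^u}=f_{\pi^h}$. Thus $f^h=f$, and $h$ preserves every $U$-orbit.
\end{proof}

\begin{cor}\label{cor=odd}
If $G\le\Sym(\Omega)$ is $2$-closed and has odd order, then $\col(G)\le4$.
\end{cor}
\begin{proof}
No element of $G$ interchanges two points, so $G$ preserves a tournament on $\Omega$. Let $X$ be its arc set and let $L$ be its automorphism group, which has odd order. By Proposition~\ref{prop=odd}, some $(c_1,c_2):X\to\{0,1\}^2$ resolves $G$ in $L$. For $(x,y)\in X$, put $c(x,y):=c_1(x,y)$ and $c(y,x):=2+c_2(x,y)$. Then $G\le\Aut(c)\le L$, and $\Aut(c)$ preserves $(c_1,c_2)$. Hence it preserves every $G$-orbit on $\Omega^{[2]}$, and $\Aut(c)=G$.
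\end{proof}

\begin{cor}\label{cor=nilp}
Let $G\le\Sym(\Omega)$ be $2$-closed and let $b\ge4$. If each primitive constituent of $G$ has odd order or has degree at most $b$, then $\col(G)\le12(b+1)$. In particular, $\col(G)\le60$ when $G$ is nilpotent.
\end{cor}
\begin{proof}
We may assume $|\Omega|\ge3$. For each block $B$ whose constituent has odd order, choose a tournament on $B^\downarrow$, in a $G$-invariant way. If such a block $B$ is the smallest block containing $x$ and $y$, add to $c_*(x,y)$ the direction of the arc between the members of $B^\downarrow$ containing $x$ and $y$. We obtain an arc-coloring $c'$ with at most $12$ colors. The group $L:=\Aut(c')$ preserves the partitions $\mathcal P_i$, and each $L_B^{B^\downarrow}$ has odd order or has degree at most $b$.

Consider the restrictions to $X:=\Omega^{[2]}$ of the partitions
\[
\mathcal P_0\times\mathcal P_0,\ \mathcal P_1\times\mathcal P_0,\ \ldots,\ \mathcal P_s\times\mathcal P_0,\ \mathcal P_s\times\mathcal P_1,\ \ldots,\ \mathcal P_s\times\mathcal P_s.
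\]
In the notation of Lemma~\ref{lem=tree}, either $F_i(Q)$ has one element, or $L_Q$ fixes a block $B$ and acts on $F_i(Q)$ as it does on a subset of $B^\downarrow$. So the group induced on $F_i(Q)$ has odd order or has degree at most $b$. Proposition~\ref{prop=odd} and Lemma~\ref{lem=tree} give a coloring $c''$ of $X$ with at most $b+1$ colors resolving $G$ in $L$. Then $G$ is the automorphism group of $(c',c'')$.

A primitive nilpotent group has prime order, so we may take $b=4$ when $G$ is nilpotent.
\end{proof}

\section{Arbitrary permutation groups}\label{sec4}

In this section we prove Theorem~\ref{theo=col}. We apply Lemma~\ref{lem=tree} to the orbits of a chief series of an overgroup $L$ of $G$. Lemma~\ref{lem=small} deals with every chief factor that is not a power of an alternating group of large degree. We choose $L$ so that the remaining chief factors need no colors.

\begin{prop}[{Mar\'oti~\cite[Theorem~1.1]{Maroti}}]\label{prop=maroti}
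Let $P$ be a primitive group of degree $b\ge2$. One of the following holds:
\begin{enumerate}
\item $\Alt(a)^r\le P\le\Sym(a)\wr\Sym(r)$, where $\Sym(a)$ acts on $k$-subsets and the wreath product has the product action of degree $b=\binom ak^r$;
\item $P$ is one of $M_{11}$, $M_{12}$, $M_{23}$, $M_{24}$ in its $4$-transitive action;
\item $|P|<b^{1+\log b}$.
\end{enumerate}
\end{prop}

\begin{notation}\label{hyp}{\rm
Let $G\le\Sym(\Omega)$ with $n:=|\Omega|\ge3$, and put $\ell:=24+(1+\log n)^2$. A simple group is \emph{large} if it is isomorphic to $\Alt(a)$ with $a>\ell$, and a chief factor is \emph{large} if its simple factors are. A group is \emph{tame} if it has no large section. Subgroups, quotients and extensions of tame groups are tame. For a group $L$, let $\alpha(L)$ be the product of the orders of its large composition factors, counted with multiplicity.

Let $\Lambda$ be the union of one or two $G$-orbits. Restrict the partitions $\mathcal P_i$ to $\Lambda$ and omit repetitions, obtaining $\mathcal R_0,\ldots,\mathcal R_t$. Let $\mathcal B_i$ be the $G$-orbit of blocks that are split in passing from $\mathcal R_{i-1}$ to $\mathcal R_i$, and let $b_i:=|B^\downarrow|$ for $B\in\mathcal B_i$. Then $\prod_ib_i\le n^2$. Let $W$ be the group of all permutations of $\Lambda$ that fix each $G$-orbit in $\Lambda$ and preserve each $\mathcal R_i$.}
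\end{notation}

\subsection{Part 1: Large chief factors}

Let $P$ be a primitive group of degree $b\le n$ that is not tame. A large group has order greater than $2^\ell>n^{1+\log n}$ and is not a section of $\Sym(24)$. So $P$ is as in Proposition~\ref{prop=maroti}(1), where we may take $k\le a/2$. Then $kr\le\log b$, and hence $a>\ell$. By primitivity, $P$ permutes the $r$ simple factors transitively. Thus $\soc(P)=\Alt(a)^r$ is the unique minimal normal subgroup of $P$, and $P/\soc(P)$ is tame. As $b$, $k$ and $r$ determine $a$, there are at most $\log^2b$ possibilities for $|\soc(P)|$ when $b$ is given.

Let $G^\Lambda\le L\le W$, and let $K_i$ be the kernel of the action of $L$ on $\mathcal R_i$. For $B\in\mathcal B_i$, the group $P_B:=L_B^{B^\downarrow}$ is primitive, because it contains a primitive constituent of $G$. We regard $K_{i-1}/K_i$ as a subgroup of $\prod_{B\in\mathcal B_i}P_B$, and define
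\[
E_i(L):=\begin{cases}
1&\text{if the groups $P_B$, for $B\in\mathcal B_i$, are tame},\\
(K_{i-1}/K_i)\cap\prod_{B\in\mathcal B_i}\soc(P_B)&\text{otherwise}.
\end{cases}
\]

\begin{lem}\label{lem=strips}
If $E_i(L)\ne1$, then $E_i(L)$ is a direct product of full diagonal subgroups, whose supports partition the set of simple factors of $\prod_{B\in\mathcal B_i}\soc(P_B)$ into parts of equal size. Every composition factor of $L$ is large or tame, and $\alpha(L)=\prod_i|E_i(L)|$.
\end{lem}
\begin{proof}
The group $E_i(L)$ is normalized by $L$, so its projection to $\soc(P_B)$ is normal in $P_B$. This projection is therefore trivial for all $B\in\mathcal B_i$, or equal to $\soc(P_B)$ for all $B\in\mathcal B_i$. In the second case, $E_i(L)$ is a subdirect product of isomorphic non-abelian simple groups. By Scott's lemma~\cite[Theorem~4.16]{PS}, such a group is a direct product of full diagonal subgroups with disjoint supports. The supports have equal size because $L$ is transitive on the simple factors. The remaining assertions hold because each $(K_{i-1}/K_i)/E_i(L)$ is tame.
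\end{proof}

\begin{lem}\label{lem=chain}
Let $W\ge L_0>L_1>\cdots>L_d\ge G^\Lambda$ with $\alpha(L_0)>\alpha(L_1)>\cdots>\alpha(L_d)$. Then $d\le4(1+\log n)\log^2n$.
\end{lem}
\begin{proof}
If $P'\le P$ are primitive groups of degree at most $n$ and $P'$ is not tame, then $\soc(P')\le\soc(P)$, because $P/\soc(P)$ is tame. It follows that $E_i(L_0)\ge\cdots\ge E_i(L_d)$ for each $i$.

Fix $i$ and consider the indices $j$ with $E_i(L_j)\ne1$. The corresponding socles form a descending chain, so they take at most $\log^2b_i$ values. While the socle is constant, the set of simple factors in Lemma~\ref{lem=strips} is constant and has at most $n$ elements. Two factors lie in the same support exactly when $E_i(L_j)$ does not project onto their product. Hence a strict decrease of $E_i(L_j)$ makes the partition into supports strictly coarser. As the parts have equal size, their number is at least halved.

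So $E_i(L_j)$ decreases strictly at most $(1+\log n)\log^2b_i$ times. By Lemma~\ref{lem=strips}, some $E_i$ decreases at each step. Finally, $\sum_i\log^2b_i\le(\sum_i\log b_i)^2\le4\log^2n$.
\end{proof}

\begin{lem}\label{lem=cover}
Let $G^\Lambda\le L\le W$ and $L'\le L$. Then $\alpha(L')\le\alpha(L)$. If equality holds, then $N=(L'\cap N)N'$ for every large chief factor $N/N'$ of $L$.
\end{lem}
\begin{proof}
Take a chief series $(N_j)_j$ of $L$ through $N'$ and $N$. Then $\alpha(L')=\prod_j\alpha(T_j)$, where $T_j:=(L'\cap N_j)N_{j+1}/N_{j+1}$. If $N_j/N_{j+1}$ is not large, then it is tame by Lemma~\ref{lem=strips}, and $\alpha(T_j)=1$. If it is large, then $\alpha(T_j)\le|T_j|\le|N_j/N_{j+1}|$. Both assertions follow.
\end{proof}

\subsection{Part 2: The other chief factors}

\begin{lem}\label{lem=order}
Let $P$ be a permutation group of degree $y\le n^2$ with a transitive normal subgroup $T\cong S^r$, where $S$ is simple and not large. Then $\log|P|=O(\log^3n)$.
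\end{lem}
\begin{proof}
We may assume $y>1$. The centralizer of a transitive group is semiregular, so $|P|\le y|\Aut(T)|$. If $S$ is abelian, then $|T|=y$ and $|\Aut(T)|\le y^{\log y}$.

Suppose that $S$ is non-abelian, and let $\mu$ be the least index of a proper subgroup of $S$. If a product $T'$ of simple factors of $T$ is intransitive, then some further factor acts non-trivially on the set of $T'$-orbits. Its orbits on this set have equal length, which is at least $\mu$. Adding factors one at a time, we obtain a transitive product of $r'$ factors with $\mu^{r'}\le y$. The product of the other factors centralizes it, so $|S|^{r-r'}\le y$. Hence $\mu^r\le y^2$.

Apply Proposition~\ref{prop=maroti} to an action of $S$ of degree $\mu$. In cases (1) and (2) we have $\mu\le\ell$, and in case (3) we have $1+\log\mu\le1+2\log n\le\ell$. Thus $|S|\le\mu^\ell$ in all cases. Every finite simple group is $2$-generated~\cite{AG}, so $|\Aut(S)|\le|S|^2$. Therefore $|\Aut(T)|\le\mu^{2\ell r}r!\le y^{4\ell}r!$, where $r\le2\log y$.
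\end{proof}

\subsection{Proof of Theorem~\ref{theo=col}}

\begin{prop}\label{prop=pair}
Let $W$ act on a set $X$ with $|X|\le n^2$. Then $\kappa(W,G^\Lambda,X)=O(\log^3n)$.
\end{prop}
\begin{proof}
Write $U:=G^\Lambda$ and start with $L:=W$. As long as some $U$-orbit $R$ on $X$ has $\alpha(L_R)<\alpha(L)$, select one such $R$ and replace $L$ by $L_R$. By Lemma~\ref{lem=chain}, this stops after we have selected orbits $R_1,\ldots,R_d$ with $d=O(\log^3n)$. The final group $L$ is the intersection of the stabilizers in $W$ of these orbits, and $\alpha(L_R)=\alpha(L)$ for every $U$-orbit $R$.

Let $L=N_0>N_1>\cdots>N_e=1$ be a chief series, and let $\mathcal Q_j$ be the partition of $X$ into $N_j$-orbits. We check the hypothesis of Lemma~\ref{lem=tree} for $Q\in\mathcal Q_j$.

Suppose that $N_j/N_{j+1}$ is not large. It induces on $F_j(Q)$ a transitive normal subgroup of the group induced by $L_Q$. By Lemmas~\ref{lem=order} and~\ref{lem=small}, $\kappa(L_Q,U_Q,F_j(Q))=O(\log^3n)$.

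Suppose that $N_j/N_{j+1}$ is large. Let $z\in Q$ and $R:=z^U$. By Lemma~\ref{lem=cover}, $N_j=(L_R\cap N_j)N_{j+1}$. So every $N_{j+1}$-orbit in $Q$ contains a point of $R$, say $z^u$ with $u\in U$. Such an element $u$ fixes $Q$. Hence $U_Q$ is transitive on $F_j(Q)$, and $\kappa(L_Q,U_Q,F_j(Q))=1$.

By Lemma~\ref{lem=tree}, some coloring with $O(\log^3n)$ colors resolves $U$ in $L$. Refine it by giving each of $R_1,\ldots,R_d$ a color of its own. The stabilizer in $W$ of the refined coloring lies in $L$, so this coloring resolves $U$ in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theo=col}$]
We may assume $n\ge3$. For each ordered pair $(\Omega',\Omega'')$ of $G$-orbits, possibly equal, apply Proposition~\ref{prop=pair} with $\Lambda:=\Omega'\cup\Omega''$ and $X:=(\Omega'\times\Om'')\cap\Omega^{[2]}$. Using the same set of $O(\log^3n)$ colors for all pairs of orbits, we obtain a $G$-invariant arc-coloring $c$.

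Let $h$ preserve $c$ and the coloring $c_*$ of Lemma~\ref{lem=frame}. On each $\Lambda$, the permutation $h$ induces an element of the corresponding group $W$. So $h$ preserves every $G$-orbit on each $X$, and hence $h\in G$. Thus $G$ is the automorphism group of $(c_*,c)$.

For the second assertion, take $X$ to be the set of $2$-subsets $\{x,y\}$ with $x\in\Omega'$ and $y\in\Omega''$, once for each unordered pair of orbits. Then $(c_*,c)$ is symmetric, and its automorphisms preserve every $G$-orbit on $2$-subsets. By the hypothesis on $G$, they lie in $G$.
\end{proof}

\section{From arc-colorings to regular graphs}\label{sec5}

\begin{lem}\label{lem=S}
For every sufficiently large $m$, there is $S\subseteq\mz_m\setminus\{0\}$ with $S=-S$ such that $|S\mathbin\triangle(S+t)|\ge m/20$ for every $t\ne0$.
\end{lem}
\begin{proof}
Put each set $\{z,-z\}$ with $z\ne0$ into $S$ independently with probability $1/2$. Fix $t\ne0$. For all but at most four elements $j$, the event $j\in S\mathbin\triangle(S+t)$ depends on two distinct choices and has probability $1/2$. Each choice affects at most four of these events, so at least $(m-4)/7$ of them are mutually independent. By Chernoff's bound, the required inequality fails with probability exponentially small in $m$. A union bound over $t$ finishes the proof.
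\end{proof}

\begin{lem}\label{lem=graph}
There is an absolute constant $m_0$ such that every $2$-closed group $G\le\Sym(\Omega)$ with $\col(G)\le2^s$, where $s$ is a positive integer, has an $m$-$\mathrm{GR}$ for every $m\ge\max\{m_0,32\sqrt s\}$.
\end{lem}
\begin{proof}
Let $n:=|\Omega|$, and take $m_0\ge2000$ large enough for Lemma~\ref{lem=S}. If $G$ is semiregular, then the lemma holds because every group has an $m'$-GRR for every $m'\ge10$~\cite[Theorem~1.1]{DFS}. So assume that $G$ is not semiregular; in particular, $n\ge3$.

Let $I$ be the diagonal of $\Omega\times\Omega$. Writing the colors in binary, we obtain $Y_1,\ldots,Y_s\subseteq\Omega^{[2]}$ whose common stabilizer in $\Sym(\Omega)$ is $G$. We arrange that $|Y_j|\notin\{n,n^2-n\}$ for all $j$. For $n\ge4$, we replace $Y_j$ by $Y_j\cup I$ where necessary. For $n=3$, the group $G$ has order $6$ or $2$, and a single relation of size $0$ or $2$ suffices.

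Put $K:=\lfloor m/500\rfloor$. Choose a relation $Y_{i,k}$ for each $i\in\mz_m$ and $k\in\{1,\ldots,K\}$ as follows. Let $Y_{i,1}:=I$ for $i\in\{0,1,3\}$, and let $Y_{i,1}:=\Omega^{[2]}$ for the other $i$. There are $(K-1)m\ge m^2/1000\ge s$ further relations to choose. Take $Y_1,\ldots,Y_s$ for some of them, and the empty relation for the rest.

Write $x_i$ for $(x,i)\in\Omega\times\mz_m$, and call $\Omega\times\{i\}$ the $i$th \emph{layer}. Call $i$ and $j$ \emph{close} if $i-j\in\{\pm1,\ldots,\pm4K\}$. Let $S$ be as in Lemma~\ref{lem=S}, and let $\Gamma$ be the graph with the following edges:
\begin{description}
\item[(i)] $\{x_i,y_j\}$ for all $x,y\in\Omega$, whenever $i-j\in S$ and $i,j$ are not close;
\item[(ii)] $\{x_i,y_{i+4k-2}\}$ and $\{x_{i+1},y_{i+4k}\}$, whenever $(x,y)\in Y_{i,k}$;
\item[(iii)] $\{x_i,y_{i+4k}\}$ and $\{x_{i+1},y_{i+4k-2}\}$, whenever $(x,y)\in(\Omega\times\Omega)\setminus Y_{i,k}$.
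\end{description}
The differences of the indices in (ii) and (iii) are $4k-2$, $4k-1$, $4k$ and $4k-3$. So each pair of close layers is governed by exactly one pair $(i,k)$. Each $(i,k)$ gives exactly $n$ neighbors to every vertex in its four layers, and each layer is involved in $4K$ pairs $(i,k)$. Hence $\Gamma$ is regular. Clearly $G\le\Aut(\Gamma)$.

The neighborhoods of two vertices in the same layer differ in at most $8Kn$ vertices. By Lemma~\ref{lem=S}, the neighborhoods of two vertices in different layers differ in at least $(m/20-16K)n>8Kn$ vertices. Therefore each $\varphi\in\Aut(\Gamma)$ permutes the layers, inducing a permutation $\sigma$ of $\mz_m$.

Two layers are joined by exactly $n$ or $n^2-n$ edges if and only if their indices have cyclic distance $\delta\in\{1,2,3,4\}$. In the graph on $\mz_m$ formed by these pairs, an edge of length $\delta$ lies in $7-\delta$ triangles. So $\sigma$ is a rotation or a reflection. The layers $i$ and $i+2$ are joined by exactly $n$ edges if and only if $i+1\in\{1,2,4\}$. Thus $\sigma$ preserves $\{1,2,4\}$, and $\sigma=1$.

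Consecutive layers are joined according to $I$ or its complement, so $\varphi$ induces the same permutation of $\Omega$ on every layer. This permutation preserves $Y_1,\ldots,Y_s$, and hence lies in $G$.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{theo=main}$ and~$\ref{theo=odd}$]
A permutation of $\Omega$ preserving all $G$-orbits on $\Omega^{[2]}$ also preserves the $G$-orbits on $\Omega$, so it is an automorphism of every $G$-invariant graph on $\Omega\times\mz_m$. Thus a group with an $m$-GR is $2$-closed. The converse in Theorem~\ref{theo=main} follows from Theorem~\ref{theo=col} and Lemma~\ref{lem=graph}. Theorem~\ref{theo=odd} follows from Corollaries~\ref{cor=odd} and~\ref{cor=nilp} and Lemma~\ref{lem=graph}.
\end{proof}

\section{Solvable groups}\label{sec6}

To prove Theorem~\ref{theo=solv}, we add hyperplanes and parallel classes to $\Omega$ as new points. This reduces the problem to actions of prime degree, for which we have the following lemma.

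\begin{lem}\label{lem=prime}
Let $p$ be a prime and let $q\in\{3,5\}\setminus\{p\}$. Let $J$ be an intransitive group of permutations of $\mf_p\times\mf_p$ of the form $(z,z')\mapsto(az+b,az'+b')$, containing $(z,z')\mapsto(z+1,z'+1)$. Then there is a non-zero $J$-invariant function $\mf_p\times\mf_p\to\mf_q$, with all row and column sums zero, that resolves $J$ in $\Sym(\mf_p)\times\Sym(\mf_p)$.
\end{lem}
\begin{proof}
The group $J$ acts on the difference $z'-z$ as an intransitive subgroup of $\AGL_1(p)$. After translating the second coordinate, it acts on $z'-z$ as the multiplications by a subgroup $E\le\mf_p^*$. Give $(z,z')$ the value $0$ if $z=z'$, the value $1$ if $z'-z\in E$, and the value $2$ otherwise. Subtract a constant to make the row and column sums zero.

The stabilizer of this function consists of the pairs $(g,g)$, where $g$ lies in the automorphism group $A$ of the Cayley digraph of $\mf_p$ with connection set $E$. If $E=\mf_p^*$, these pairs preserve the two $J$-orbits. Otherwise $A$ is not $2$-transitive. By Burnside's theorem on groups of prime degree~\cite[Section~3.5]{DM}, $A$ then consists of affine maps. Their multipliers preserve $E$, so they lie in $E$, and again every $J$-orbit is preserved.
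\end{proof}

\begin{notation}{\rm
Let $G\le\Sym(\Omega)$ be solvable and $2$-closed, with $n:=|\Omega|\ge3$. Take normal subgroups $1=N_0\le\cdots\le N_t=G$ of $G$ such that each $N_{j+1}/N_j$ is elementary abelian. Let $\Omega_j$ be the set of $N_j$-orbits on $\Omega$, identify $\Omega_0$ with $\Omega$, and put $\mathcal F:=\bigcup_j\Omega_j$.

For $\Delta\in\mathcal F$ with $|\Delta|>1$, there is a unique $j$ with $\Delta\in\Omega_{j+1}\setminus\Omega_j$. We say that $\Delta$ \emph{branches at $j$}, and we now write $\Delta^\downarrow$ for the set of members of $\Omega_j$ contained in $\Delta$. The elementary abelian group $N_{j+1}/N_j$ is transitive on $\Delta^\downarrow$ and makes it an affine space, on which $G_\Delta$ acts by affine maps.

Let $\Omega^+$ be the disjoint union of $\mathcal F$ and the following sets, taken over all $\Delta\in\mathcal F$ with $|\Delta|>1$: the hyperplanes of $\Delta^\downarrow$, the parallel classes of $\Delta^\downarrow$, and the \emph{tags} $(\Delta,i)$ with $1\le i\le|\Delta^\downarrow|$. The group $G$ acts naturally on $\Omega^+$.}
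\end{notation}

Under inclusion, $\mathcal F$ is a forest with $n$ leaves in which every other node has at least two children. So $|\mathcal F|\le2n$ and $\sum_\Delta|\Delta^\downarrow|\le2n$. An affine space $A$ has at most $|A|$ parallel classes and at most $2|A|$ hyperplanes. Hence $|\Omega^+|\le10n$.

\begin{lem}\label{lem=solv}
The group $G$ is the automorphism group of an arc-coloring of $\Omega^+$ with at most $192$ colors.
\end{lem}
\begin{proof}
Let $\Delta$ and $\Delta'$, possibly equal, branch at the same $j$. Let $M:=N_{j+1}/N_j$, an elementary abelian $p$-group, and let $U:=G_\Delta\cap G_{\Delta'}$. Note that $N_{j+1}\le U$. A parallel class $\pi$ of $\Delta^\downarrow$ is determined by the kernel of the action of $M$ on $\pi$, which has index $p$. Call $\pi$ \emph{shared} if some parallel class $\pi'$ of $\Delta'^\downarrow$ has the same kernel, and call $\pi'$ its \emph{partner}. Call a shared class $\pi$ \emph{active} if $U_\pi$ is intransitive on $\pi\times\pi'$.

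Fix $q\in\{3,5\}\setminus\{p\}$ and take the tensor product of the decompositions of Lemma~\ref{lem=fourier} for $\Delta^\downarrow$ and $\Delta'^\downarrow$, over $\mf_q$. Over an algebraic closure, $M$ acts on $V_\pi$ by the non-trivial characters whose kernel is the kernel of $M$ on $\pi$. So a non-zero $M$-invariant component is either constant or lies in $V_\pi\otimes V_{\pi'}$ for a shared class $\pi$. If $\pi$ is shared but not active, then $U_\pi$ fixes no non-zero element of $V_\pi\otimes V_{\pi'}$. Therefore every $U$-invariant function $f:\Delta^\downarrow\times\Delta'^\downarrow\to\mf_q$ has the form
\begin{equation}\label{eq=f}
f=\text{constant}+\sum_{\pi\text{ active}}f_\pi,\qquad f_\pi\in V_\pi\otimes V_{\pi'}.
\end{equation}

For an active class $\pi$, identify both $\pi$ and $\pi'$ with the common quotient of $M$ of order $p$. Then $U_\pi$ acts on $\pi\times\pi'$ as in Lemma~\ref{lem=prime}. That lemma gives a non-zero function $c_\pi\in V_\pi\otimes V_{\pi'}$, and we choose these functions so that $c_{\pi^u}=c_\pi^u$ for $u\in U$. Put $c_{\Delta,\Delta'}:=\sum_{\pi\text{ active}}c_\pi$. Number the $U$-orbits of active classes; there are at most $|\Delta'^\downarrow|$ of them. We make these choices for one pair $(\Delta,\Delta')$ in each $G$-orbit and extend them by $G$-invariance.

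The color of an ordered pair of distinct elements of $\Omega^+$ records:
\begin{description}
\item[(i)] its color under the coloring of Lemma~\ref{lem=frame} for the action of $G$ on $\Omega^+$;
\item[(ii)] whether it is an \emph{incidence}, that is, a set $\Delta$ followed by a member of $\Delta^\downarrow$, a hyperplane followed by one of its points, a parallel class followed by one of its hyperplanes, or a tag $(\Delta,i)$ followed by $\Delta$;
\item[(iii)] whether it has the form $(\pi,(\Delta',i))$, with $\pi$ in the $i$th orbit of active classes for a pair $(\Delta,\Delta')$;
\item[(iv)] its value under $c_{\Delta,\Delta'}$, if it lies in $\Delta^\downarrow\times\Delta'^\downarrow$ for a pair $(\Delta,\Delta')$ as above.
\end{description}
This coloring is $G$-invariant and has at most $8\cdot2\cdot2\cdot6=192$ colors.

Let $h$ be an automorphism. By (i), $h$ fixes every $G$-orbit on $\Omega^+$. By (ii), its action on $\mathcal F$, on hyperplanes, on parallel classes and on tags is the one induced by its action on $\Omega$. As $G$ is $2$-closed, it suffices to show that every automorphism preserves the $G$-orbits on $\Omega_j\times\Omega_j$ for all $j$. We use downward induction on $j$, the case $j=t$ being clear.

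Let $x,x'\in\Omega_j$ lie in $\Delta,\Delta'\in\Omega_{j+1}$, respectively. By induction, after multiplying $h$ by an element of $G$, we may assume that $h$ fixes $\Delta$ and $\Delta'$. If $x=\Delta$ or $x'=\Delta'$, then $(x,x')^h$ lies in the $N_{j+1}$-orbit of $(x,x')$. So assume that both $\Delta$ and $\Delta'$ branch at $j$.

By (iv), $h$ preserves $c_{\Delta,\Delta'}$. When $\Delta=\Delta'$, we use here that this function is constant on the diagonal. Also, $h$ permutes the summands of the tensor product decomposition. Let $\pi$ be active. By (iii), $\pi^h=\pi^u$ for some $u\in U$. The function $c_\pi^h$ is a non-zero component of $c_{\Delta,\Delta'}$, so $(\pi')^h$ is the partner of $\pi^h$ and $c_\pi^h=c_{\pi^h}$. Thus $hu^{-1}$ fixes $\pi$, $\pi'$ and $c_\pi$. By Lemma~\ref{lem=prime}, it preserves every $U_\pi$-orbit on $\pi\times\pi'$.

For $f$ as in~\eqref{eq=f}, this gives $f_\pi^h=f_\pi^u=f_{\pi^h}$ for every active $\pi$, and hence $f^h=f$. Taking $f$ to be the characteristic function of $(x,x')^U$ completes the induction.
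\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theo=solv}$]
For $n\le2$, use Theorem~\ref{theo=main}. For $n\ge3$, Lemmas~\ref{lem=solv} and~\ref{lem=graph} show that the action of $G$ on $\Omega^+$ has an $m_0$-GR. This regular graph has at most $10m_0n$ vertices, and each of its layers contains a copy of $\Omega$.
\end{proof}

\end{document}
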